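\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\tri}{tri}
\DeclareMathOperator{\MMor}{MMor}
\DeclareMathOperator{\rad}{rad}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\lmod}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\rmod}[1]{\mathrm{mod}\text{-}#1}
\newcommand{\rMod}[1]{\mathrm{Mod}\text{-}#1}
\newcommand{\rproj}[1]{\mathrm{proj}\text{-}#1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
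\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fr}{\mathfrak{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Buchweitz's Theorem for $Q$-Shaped Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brightbill and Miemietz extended Buchweitz's theorem from complexes to $N$-complexes. Both are diagrams over a self-injective category $Q$, and the theorem can be formulated for any such shape. Over a field, we determine the shapes for which it holds up to direct summands. They are those which can be cut into two halves, joined in finitely many places, so that syzygies escape along one half and cosyzygies along the other. Equivalently, the stable module category of $Q$ is Ext-finite and has a strong generator. The condition is already forced if the theorem holds for the modules over a single non-semisimple self-injective algebra. We give an example which satisfies it although the stable category has no tilting object.
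\end{abstract}

\maketitle

\section{Introduction}

A complex is a representation of the infinite linear quiver in which any two consecutive arrows compose to zero. Replacing two by $N$ gives the $N$-complexes studied by Kapranov \cite{Kap} and by Iyama, Kato, and Miyachi \cite{IKM}. Following an idea of Iyama and Minamoto, Holm and J{\o}rgensen \cite{HJ} showed that a derived category can be built from diagrams of any shape $Q$, provided that $Q$ is self-injective in a suitable sense. Periodic complexes, double complexes, and graded modules over self-injective algebras all fit into this framework.

For a Gorenstein ring, Buchweitz \cite[Theorem 4.4.1]{Buch} identified a) the homotopy category of totally acyclic complexes of projectives, b) the singularity category, and c) the stable category of Gorenstein projective modules. Bahiraei, Hafezi, and Nematbakhsh \cite{BHN} compared a) and b) for $N$-complexes. Brightbill and Miemietz \cite{BM} found the analogue of c), the $N$-stable category, and proved the full theorem for $N$-complexes over a Frobenius abelian category; their published version allows Gorenstein abelian categories. Frank and Schulze \cite[Theorem A]{FS} extended it to idempotent complete exact categories in which every object has a syzygy in a suitable Frobenius subcategory. For general shapes, totally acyclic diagrams have been studied by Holm and J{\o}rgensen \cite{HJtac} and by Liang \cite{Liang}, and Ma and Yang \cite{MY} have constructed a version of Krause's recollement. In this paper we ask for which shapes Buchweitz's theorem is true.

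Let $\E$ be a Gorenstein exact category. The definitions of a) and b) carry over directly to any shape, and give categories $K^{tac}_Q(\E)$ and $D^s_Q(\E)$. For c) we use a category $\stab_Q(\E)$ of quasi-functors. It is equivalent to $K^{tac}_Q(\E)$ for every $Q$ (Theorem \ref{acyclic-stable}), and it specializes to the $N$-stable category (Corollary \ref{N-stable}). The comparison with $D^s_Q(\E)$ is what depends on the shape. Call $Q$ \emph{two-ended} if its objects split into two halves $Q^-$ and $Q^+$, with only finitely many nonzero Hom spaces between them, such that the syzygies of each simple module go to infinity in $Q^+$ and its cosyzygies go to infinity in $Q^-$.

Our main result, Theorem \ref{main}, states that over a field \emph{the categories $K^{tac}_Q(\E)$ and $D^s_Q(\E)$ are equivalent up to direct summands for every Gorenstein $\E$ if and only if $Q$ is two-ended, and that this happens if and only if the stable module category of $Q$ is Ext-finite and has a strong generator}. Necessity holds in a strong form: if $\E$ is the category of all modules over one non-semisimple self-injective algebra, then any linear equivalence between the two categories forces $Q$ to be two-ended. Sufficiency (Theorem \ref{acyclic-singularity}) holds over any principal ideal domain. No direct summands are needed if $\E$ has exact countable coproducts, or if there are no morphisms from $Q^+$ to $Q^-$. The latter case, over $\Z$, contains the equivalences of \cite{BM} and \cite{FS}. We do not know whether summands are ever needed.

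The arguments of \cite{BM,FS} rely on truncating $N$-complexes, and those of \cite{BHN} replace $N$-complexes by complexes over a triangular matrix ring. The second device reflects the existence of a tilting object in the stable category of $Q$; see \cite{Yam,GHJS}. Neither is available in general. A two-ended shape may have oriented cycles crossing every cut, and in Section \ref{example} we give one whose stable category has no tilting object. We use instead the adjoint functors between diagrams and complexes found by Holm and J{\o}rgensen \cite{HJtac}, one of which is due to Jasso \cite{Jasso}. The key point (Theorem \ref{generation}) is that over a two-ended shape these functors build every diagram from complexes in finitely many steps.

Section \ref{definitions} fixes notation, and Section \ref{Q-stable} introduces the $Q$-stable category. Section \ref{two-ended} contains the generation theorem, from which we deduce Buchweitz's theorem for two-ended shapes in Section \ref{singularity}. Section \ref{necessity} proves the converse and ends with the example.

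\section{Definitions and Notation}
\label{definitions}

Throughout, $k$ is a principal ideal domain, possibly a field, and $D=\Hom_k(-,k)$. Categories and functors are $k$-linear, and $\otimes$ means $\otimes_k$. The letter $\cC$ denotes an idempotent complete additive category, and $\E$ an idempotent complete exact category with subcategory of projectives $\cP$. Quotients and functor categories are formed in a larger universe when necessary.

\subsection{Triangulated Categories}

We write $\Sigma$ for the suspension and $\tri(\X)$ for the smallest replete triangulated subcategory containing $\X$. Two triangulated categories are \textbf{equivalent up to direct summands} if their idempotent completions \cite{BS} are triangle equivalent. An object $G$ is a \textbf{strong generator} \cite{BvdB,Rou} if there is an $n$ such that every object is a summand of an iterated extension of $n$ finite sums of shifts of $G$. Over a field, a triangulated category is \textbf{Ext-finite} if $\bigoplus_n\Hom(X,\Sigma^nY)$ is finite-dimensional for all $X$ and $Y$.

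We shall use the following observation several times. If two adjoint triangulated functors each carry a given triangulated subcategory into the other, then they induce an adjunction between the Verdier quotients, since the unit and counit descend.

\subsection{Complexes over Exact Categories}

We refer to \cite{Buhler} for exact categories. Complexes are cohomological, and the acyclic ones form a thick subcategory of $K(\E)$. We write $\tau_{\le m}$ and $\tau_{\ge m}$ for sharp truncations. For acyclic $Y$, we write $\sigma_{\le m}Y$ for the acyclic subcomplex $\cdots\to Y^{m-1}\to Z^mY$.

An acyclic complex $P$ over $\cP$ is \textbf{totally acyclic} if $\Hom(P,P')$ is acyclic for all $P'\in\cP$. Such complexes form a thick subcategory $K^{tac}(\E)$ of $K(\cP)$. We call $\E$ \textbf{Gorenstein} if it has enough projectives and every object has a syzygy which is a cycle of a totally acyclic complex. Examples are Frobenius categories, the categories of finitely generated or of all modules over an Iwanaga--Gorenstein ring, and the categories of \cite[Theorem A]{FS}.

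Let $\N^b\subseteq K^b(\E)$ be the triangulated subcategory generated by the bounded acyclic complexes and the bounded complexes over $\cP$. The singularity category is $D^s(\E)=K^b(\E)/\N^b$. Let $\N\subseteq K(\E)$ be generated by the bounded above acyclic complexes and the bounded below complexes over $\cP$. We shall use Buchweitz's theorem in the following form.

\begin{lemma}
\label{classical}
1) If $P$ is totally acyclic, then $\Hom_{K(\E)}(P,\N)=0$, and the natural map $P\to\coker(d_P^{-1})$ has cone in $\N$.\\
2) The functors $K^{tac}(\E)\to K(\E)/\N\leftarrow D^s(\E)$ are fully faithful.\\
3) If $\E$ is Gorenstein, they have the same essential image.
\end{lemma}

\begin{proof}
1) A null-homotopy for a map from $P$ to a bounded above acyclic complex is constructed by descending induction, using projectivity. For a bounded below complex over $\cP$ one uses ascending induction and total acyclicity. Up to shifts, the cone is an extension of $\tau_{\ge1}P$ and the acyclic complex $\cdots\to P^0\to\coker(d_P^{-1})$.

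2) The first functor is fully faithful by 1). Let $N$ be one of the generators of $\N$. A map from $N$ to a bounded complex factors through $\tau_{\le m}N$ or $N/\sigma_{\le -m}N$ for large $m$, hence through an object of $\N^b$. Now fix $X\in K^b(\E)$, and let $X\to X'$ run over the morphisms of $K^b(\E)$ with cone in $\N^b$. The cohomological functor $\varinjlim\Hom(-,X')$ vanishes on the generators of $\N$, and so on $\N$. Therefore, given $s:X\to Y$ with cone in $\N$, some $X\to X'$ factors through $s$. The calculus of fractions shows that the second functor is fully faithful.

3) By 1), the first image is contained in the second. The second is generated by the objects of $\E$, each of which is isomorphic in $D^s(\E)$ to a shift of any of its syzygies. Applying 1) again gives equality.
\end{proof}

\subsection{Shapes}

A \textbf{shape} is a small category $Q$ with the following properties.
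\begin{itemize}
\item[(Q1)] Each $Q(p,q)$ is free of finite rank. For fixed $q$, both $Q(p,q)$ and $Q(q,p)$ vanish for all but finitely many $p$.
\item[(Q2)] There is an ideal $\fr$ with $\fr(p,q)=Q(p,q)$ for $p\ne q$, such that $Q(q,q)=k\cdot id_q\oplus\fr(q,q)$ and each $\fr(q,q)$ is nilpotent.
\item[(Q3)] There is an automorphism $\nu$ of $Q$ and a natural isomorphism $Q(p,q)\cong DQ(q,\nu p)$.
\end{itemize}
These are the hypotheses of \cite{HJtac}, except that $\fr$ itself need not be nilpotent. We still have $\fr^n(q,-)=0$ for $n$ large in terms of $q$, since a long nonzero product starting at $q$ must return many times to some object.

Let $\lmod{Q}$ (resp., $\rmod{Q}$) be the category of covariant (resp., contravariant) functors from $Q$ to free $k$-modules of finite rank which have finite support. By a \textbf{module} we mean an object of $\lmod{Q}$. With the objectwise exact sequences, both categories are Frobenius by (Q3). Their projectives are the summands of finite sums of representable functors. We write $\rproj{Q}$ for the projectives of $\rmod{Q}$, and $\stab(Q)$ for the stable category of $\lmod{Q}$, with morphism spaces $\sHom$.

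The \textbf{stalks} are $S_q=Q(q,-)/\fr(q,-)$ and $S'_q=Q(-,q)/\fr(-,q)$. The annihilator of $\fr$ in a nonzero module is nonzero and has torsion-free quotient, so every module has a finite filtration by stalks. This uses only (Q1) and (Q2), and so applies also to right modules and bimodules.

A \textbf{complete resolution} is an acyclic complex $T$ of projective modules; we say that it resolves $\coker(d_T^{-1})$. It is determined by this module up to homotopy. We call $T$ \textbf{locally bounded} if every $T(q)$ is a bounded complex.

\begin{definition}
A \textbf{cut} of $Q$ is a partition $Q^-\sqcup Q^+$ of its objects such that $Q(p,q)=0$ for all but finitely many pairs $(p,q)$ lying on different sides. It is \textbf{one-way} if $Q(p,q)=0$ whenever $p\in Q^+$ and $q\in Q^-$. A complete resolution $T$ is \textbf{directed} if, for every finite set of objects $W$ and all $n\gg0$, the module $T^{-n}$ is supported in $Q^+\setminus W$ and $T^n$ is supported in $Q^-\setminus W$. The shape $Q$ is \textbf{two-ended} if it has a cut for which every $S_q$ has a directed complete resolution.
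\end{definition}

By the Horseshoe Lemma, every module over a two-ended shape has a directed complete resolution. Directed resolutions are locally bounded.

Let $Q_N$ be the shape with objects $\Z$ and arrows $q\to q+1$, any $N$ of which compose to zero. The second syzygy of $S_q$ is $S_{q+N}$. Hence $Q_N$ is two-ended, with the one-way cut $Q^+=\Z_{\ge0}$.

\subsection{Diagrams}

A \textbf{diagram} over $\cC$ is a functor $X:Q\to\cC$. It is \textbf{bounded} if it has finite support. We give the category $C_Q(\cC)$ of diagrams the objectwise split exact structure. A diagram is \textbf{induced} if it has the form $\bigoplus_qQ(q,-)\otimes C_q$ with $C_q\in\cC$. This sum is finite at each object, so it is also a product. We have natural isomorphisms
\begin{equation}
\label{induced}
\begin{aligned}
\Hom(Q(q,-)\otimes C,X)&\cong\cC(C,X(q)),\\
\Hom(X,Q(q,-)\otimes C)&\cong\cC(X(\nu q),C).
\end{aligned}
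\end{equation}
Thus induced diagrams are projective-injective, and every diagram is functorially an admissible subobject and an admissible quotient of one. So $C_Q(\cC)$ is Frobenius. We denote its stable category by $K_Q(\cC)$, and the triangulated subcategory of bounded diagrams by $K_Q^b(\cC)$.

The rule $\Hom_Q(Q(q,-),X)=X(q)$ extends additively to all projective modules. For a complete resolution $T$ we obtain a complex
$$\nabla_TX=\Hom_Q(T,X),\qquad(\nabla_TX)^n=\Hom_Q(T^{-n},X),$$
over $\cC$, as in \cite{Jasso,HJtac}. The functor $\nabla_T$ is exact. It sends induced diagrams to contractible complexes, because $\nabla_TQ(q,-)\cong DT(\nu q)$. It therefore defines a triangulated functor $K_Q(\cC)\to K(\cC)$. If $T$ resolves $L$ and $X$ is a module, then $H^n\nabla_TX=\sHom(L,\Sigma^nX)$.

\begin{definition}
A diagram $X$ over $\E$ is \textbf{acyclic} if every $\nabla_TX$ is acyclic. A diagram $X$ over $\cP$ is \textbf{totally acyclic} if every $\nabla_TX$ is totally acyclic; these form a triangulated subcategory $K_Q^{tac}(\E)$ of $K_Q(\E)$. The \textbf{$Q$-singularity category} is $D^s_Q(\E)=K^b_Q(\E)/\N^b_Q$, where $\N^b_Q$ is generated by the bounded acyclic diagrams and the bounded diagrams over $\cP$.
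\end{definition}

It is enough to test these conditions on one complete resolution of each stalk. For $Q=Q_N$, the resolutions of interval modules turn an $N$-complex into the complexes with differentials alternately $d^r$ and $d^{N-r}$, so we recover the definitions of \cite{BM,FS}. For modules over a ring, (total) acyclicity agrees with that of \cite{HJtac}; see \cite[Sections 1 and 2]{Liang}.

The \textbf{Yoneda diagram} $\bQ$ over $\rproj{Q}$ is given by $\bQ(q)=Q(-,q)$. Every diagram $X$ over $\cC$ extends to a functor $\widehat X:\rproj{Q}\to\cC$ with $\widehat X(\bQ)=X$, and then $\widehat X(\nabla_T\bQ)=\nabla_TX$. Since $\Hom_Q(-,\bQ)$ is an exact duality between left and right modules, the complexes $\nabla_T\bQ$ are exactly the acyclic complexes over $\rproj{Q}$.

\begin{lemma}
\label{conflations}
Let $Y'\to Y\to Y''$ be an objectwise admissible short exact sequence of diagrams over $\E$, and let $c$ be the natural map from the cone of $Y'\to Y$ to $Y''$. Then $c$ has acyclic cone, and $\Hom_{K_Q(\E)}(X,c)$ is bijective for every diagram $X$ over $\cP$. In particular, such sequences of bounded diagrams functorially induce triangles in $D^s_Q(\E)$.
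\end{lemma}

\begin{proof}
Let $Y'\to J$ be the functorial embedding into an induced diagram. Then $c:(Y\oplus J)/Y'\to Y''$ is objectwise an admissible epimorphism with kernel $J$. Since $\nabla_TJ$ is contractible, $\nabla_Tc$ is a quasi-isomorphism.

Resolve $X$ in the Frobenius category $C_Q(\cP)$ by an acyclic complex $C$ of induced diagrams. The cohomology of $\Hom(C,-)$ computes $\Hom_{K_Q(\E)}(\Sigma^{-n}X,-)$. This functor is exact on objectwise admissible sequences by (\ref{induced}), and $\Hom(C,J)$ is acyclic. The second claim follows.
\end{proof}

\begin{lemma}
\label{detection}
If every $\nabla_TX$ is contractible, then $X=0$ in $K_Q(\cC)$.
\end{lemma}

\begin{proof}
For $C\in\cC$ let $X_C=\cC(C,X(-))$, a functor from $Q$ to $k$-modules. As $\Hom_Q(T,X_C)=\cC(C,\nabla_TX)$ is acyclic, $\Ext^1_Q(L,X_C)=0$ for all modules $L$.

Choose $T$ resolving $S_q$ with $T^0=Q(q,-)$. Then $C_q=Z^0\nabla_TX$ is a summand of $X(q)$, and $\Hom_Q(S_q,X_C)=\cC(C,C_q)$. A choice of retractions $X(q)\to C_q$ defines a map $f$ from $X$ to the induced diagram $J=\bigoplus_qDQ(-,q)\otimes C_q$, and each $\Hom_Q(S_q,f_C)$ is bijective. Both $\Hom_Q(-,X_C)$ and $\Hom_Q(-,J_C)$ are exact on $\lmod{Q}$, so $\Hom_Q(L,f_C)$ is bijective for all $L$. Taking $L$ representable shows that $f$ is an isomorphism.
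\end{proof}

\section{The $Q$-Stable Category}
\label{Q-stable}

\subsection{Quasi-Functors}

Let $\bS$ be the dg category of totally acyclic complexes over $\cP$. It is pretriangulated, and $H^0\bS$ is the stable category of Gorenstein projective objects of $\E$. For a dg category $\mathbb A$, let $\rep(\mathbb A,\bS)$ be the triangulated category of \textbf{quasi-functors}. This is the full subcategory of the derived category of bimodules formed by those $h$ for which every $h(-,a)$ is quasi-isomorphic to a representable $\bS$-module. A dg functor $F$ gives the quasi-functor $h_F=\bS(-,F-)$. We need three standard facts; see \cite[Section 4]{Keller} and \cite{Toen,Dr}.
\begin{itemize}
\item[(R1)] If $\mathbb A$ is semi-free, every quasi-functor is isomorphic to some $h_F$.
\item[(R2)] $\rep(\mathbb A,\bS)$ is unchanged when $\mathbb A$ is replaced by a quasi-equivalent dg category or by its pretriangulated hull.
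\item[(R3)] For a dg quotient $\mathbb A/\mathbb A'$, restriction identifies $\rep(\mathbb A/\mathbb A',\bS)$ with the full subcategory of quasi-functors on $\mathbb A$ vanishing on $\mathbb A'$.
\end{itemize}

For a category $\Lambda$ satisfying (Q1) and (Q2), let $\mathbb D(\Lambda)$ be the bounded dg derived category of $\rmod{\Lambda}$. The dg quotient $\mathbb D(Q)/\rproj{Q}$ is an enhancement of the stable category of $\rmod{Q}$.

\begin{definition}
The \textbf{$Q$-stable category} of $\E$ is
$$\stab_Q(\E)=\rep(\mathbb D(Q)/\rproj{Q},\ \bS).$$
\end{definition}

It depends only on the enhanced stable categories of $Q$ and $\E$. The definition is modelled on Jasso's description of $Q$-shaped derived categories by dg bimodules \cite{Jasso}.

\subsection{Comparison with Totally Acyclic Diagrams}

Let $\Lambda$ satisfy (Q1) and (Q2). Let $\mathcal I(\Lambda)$ be the homotopy category of those complexes $C$ of induced $\Lambda$-diagrams over $\cP$ for which $M\otimes_\Lambda C$ is totally acyclic for all $M\in\rmod{\Lambda}$. It suffices to check this for stalks. The next result is a form of Koszul duality; over a field, compare \cite{HL}.

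\begin{proposition}
\label{Koszul}
There is a triangle equivalence $\mathcal I(\Lambda)\to\rep(\mathbb D(\Lambda),\bS)$ which sends $C$ to a quasi-functor with value $M\otimes_\Lambda C$ at $M$.
\end{proposition}

\begin{proof}
Choose bases of the $\fr(p,q)$ adapted to the filtration by the saturations of the powers of $\fr$, and write $ba=\sum_c\mu_{ba}^cc$ for basis elements. Let $\R$ be the cobar construction. It has the same objects as $\Lambda$, is freely generated by a morphism $x_a:q\to p$ of degree one for each basis element $a:p\to q$, and has differential $dx_c=-\sum\mu^c_{ba}x_ax_b$. If $\mu^c_{ba}\ne0$, then $c$ lies deeper in the filtration than $a$ and $b$. Hence $\R$ is semi-free.

To $M\in\rmod{\Lambda}$ we attach the twisted complex
$$\Theta M=\Big(\bigoplus_qM(q)\otimes q,\ \sum_aM(a)\otimes x_a\Big)$$
over $\R$. The functor $\Theta$ sends short exact sequences to graded split ones and $S'_q$ to $q$. So it induces a quasi-functor from $\mathbb D(\Lambda)$ to the pretriangulated hull of $\R$. The complex $\Hom(\Theta M,\Theta M')$ is obtained by applying $\Hom_\Lambda(-,M')$ to the reduced bar resolution of $M$. Thus its cohomology is $\Hom_\Lambda(M,M')$ in degree zero, vanishes in negative degrees, and vanishes in positive degrees if $M$ is projective. By dimension shifting, $\Theta$ is bijective on all Ext groups, so it is a quasi-equivalence. By (R2) we may replace $\mathbb D(\Lambda)$ by $\R$.

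Extend a dg functor $F:\R\to\bS$ to twisted complexes and put $C_F(q)=F\Theta\Lambda(-,q)$. Explicitly,
$$C_F=\Big(\bigoplus_q\Lambda(q,-)\otimes Fq,\ \ 1\otimes d+\sum_a\Lambda(a,-)\otimes Fx_a\Big),$$
and $M\otimes_\Lambda C_F=F\Theta M$. Every object of $\mathcal I(\Lambda)$ is of this form: when its differential is expanded in the chosen bases, the equation $d^2=0$ says that the coefficients define a dg functor.

For $B\in\bS$ and $r\in\R$ let
$$\tilde h_F(B,r)=\Hom(\Theta\Lambda(-,?),r)\otimes_\Lambda\bS(B,C_F(?)).$$
This bimodule is dg functorial in the complex $C_F$. Applying $F$ to the first factor and composing gives a map $\varepsilon_F:\tilde h_F\to h_F$. As a graded bimodule,
$$\tilde h_F=\bigoplus_{p,q}\R(p,-)\otimes D\Lambda(p,q)\otimes\bS(-,Fq),$$
and the filtration of $\fr$ shows that $\tilde h_F$ is semi-free. The dual basis vectors $id_q^*$ span the subcomplex $\bigoplus_q\R(q,-)\otimes\bS(-,Fq)$, which maps onto $h_F$. The component of the differential from the span of the $a^*$ to this subcomplex is, up to signs,
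$$y\otimes a^*\otimes m\mapsto yx_a\otimes m-y\otimes F(x_a)m.$$
Because $\R$ is free on the $x_a$, this is a bijection onto the kernel of that surjection. Hence $\varepsilon_F$ is a quasi-isomorphism.

Finally, consider the maps of complexes
$$\Hom(C_F,C_G)\to\Hom(\tilde h_F,\tilde h_G)\to\Hom(\tilde h_F,h_G).$$
The second is a quasi-isomorphism. The outer terms both have underlying graded module $\prod_{p,q}\Lambda(p,q)\otimes\bS(Fq,Gp)$, and the composition is the resulting identification. So $C_F\mapsto\tilde h_F$ is fully faithful. It is essentially surjective by (R1).
\end{proof}

\begin{theorem}
\label{acyclic-stable}
For every shape $Q$ and every $\E$, there is a triangle equivalence $K^{tac}_Q(\E)\simeq\stab_Q(\E)$.
\end{theorem}

\begin{proof}
By Proposition \ref{Koszul} and (R3), $\stab_Q(\E)$ consists of the $C\in\mathcal I(Q)$ with every $C(q)$ contractible. A complex of induced diagrams has the latter property exactly when it is acyclic in the Frobenius category $C_Q(\cP)$. So $C\mapsto X=\coker(d_C^{-1})$ is an equivalence from the homotopy category of all such complexes to $K_Q(\cP)$. We must check that $C\in\mathcal I(Q)$ if and only if $X$ is totally acyclic.

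Let $\mathbf C$ be such a complex for $\bQ$; we may take $C=\widehat X(\mathbf C)$. Evaluating the entries of $\mathbf C$ at $p$ gives a resolution of the induced diagram $Q(p,-)$, which is contractible. Hence $M\otimes_Q\mathbf C$ is an acyclic complex over $\rproj{Q}$ resolving $M$. Up to homotopy, these are all the complexes $\nabla_T\bQ$. Applying $\widehat X$, we see that the complexes $M\otimes_QC$ are, up to homotopy, the complexes $\nabla_TX$.
\end{proof}

Recall from \cite[Section 3]{BM} that, for Frobenius $\E$, the chains of $N-2$ admissible monomorphisms form a Frobenius category $\MMor_{N-2}(\E)$. Its projectives are the chains of split monomorphisms in $\cP$, and its stable category is $\stab_N(\E)$.

\begin{corollary}
\label{N-stable}
If $\E$ is Frobenius, then $\stab_{Q_N}(\E)\simeq\stab_N(\E)$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the path category of $1\to\cdots\to N-1$, and extend right $\Gamma$-modules by zero to $Q_N$. The syzygies of the $\Gamma(-,i)$ over $Q_N$ are supported in $\Z_{\le0}$, and no nonzero map between the $\Gamma(-,i)$ factors through a projective $Q_N$-module. So $D^b(\rmod{\Gamma})$ embeds in the stable category of $\rmod{Q_N}$. Any $N$ consecutive stalks filter a projective, so the image contains all stalks. Thus $\mathbb D(\Gamma)\to\mathbb D(Q_N)/\rproj{Q_N}$ is a quasi-equivalence, and $\stab_{Q_N}(\E)\simeq\mathcal I(\Gamma)$.

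An object of $\mathcal I(\Gamma)$ is a chain of degreewise split monomorphisms between acyclic complexes over $\cP$. This is the same as an acyclic complex of projectives in $\MMor_{N-2}(\E)$, so $\mathcal I(\Gamma)\simeq\stab_N(\E)$.
\end{proof}

For Gorenstein $\E$ the corollary applies to the Frobenius category of Gorenstein projective objects, which has the same $\bS$.

\section{Diagrams over a Two-Ended Shape}
\label{two-ended}

\subsection{Adjoints of $\nabla_T$}

Let $T$ be a locally bounded complete resolution of $L$, and let $Y$ be a complex over $\cC$. The total complex $T\otimes Y$ involves only finite sums at each object of $Q$. It is an objectwise contractible complex of projective-injective diagrams. Define
$$T\boxtimes Y=\coker\big((T\otimes Y)^{-1}\to(T\otimes Y)^0\big)\cong Z^1(T\otimes Y).$$
Each $T(q)$ is a finite sum of complexes $k\xrightarrow{1}k$, so $(T\boxtimes Y)(q)$ is naturally a finite sum of terms of $Y$. If $Y$ is bounded, so is $T\boxtimes Y$. If $Y$ is an object $C$ in degree zero, then $T\boxtimes Y=L\otimes C$. Note also that $\nabla_T$ sends bounded diagrams to bounded complexes. We put $T^\nu=T\circ\nu^{-1}$.

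The next lemma is a version of the adjoint triple of \cite{HJtac}.

\begin{lemma}
\label{adjoints}
The functor $T\boxtimes-$ is left adjoint to $\nabla_T$ and right adjoint to $\Sigma^{-1}\nabla_{T^\nu}$. It induces a triangulated functor $K(\cC)\to K_Q(\cC)$ with the same adjoints.
\end{lemma}

\begin{proof}
A map $T\boxtimes Y\to X$ is a chain map $T\otimes Y\to X$, that is, a chain map $Y\to\nabla_TX$. A map $X\to T\boxtimes Y$ is a cycle of degree one in $\Hom(X,T\otimes Y)$, and this complex is $\Hom(\nabla_{T^\nu}X,Y)$ by (\ref{induced}). The functor $T\boxtimes-$ is exact, and it preserves projectives because its right adjoint is exact. So everything descends to the stable categories.
\end{proof}

\begin{remark}
If $\cC$ has countable coproducts, then $T\boxtimes Y$ is defined for an arbitrary complete resolution $T$, and the same proof shows that $T\boxtimes-$ is left adjoint to $\nabla_T$ on the stable categories.
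\end{remark}

\begin{lemma}
\label{composition}
Let $T$ and $T'$ be locally bounded, let $T$ resolve $L$, and let $E=\nabla_{T'}L$. For every complex $Y$ over $\cC$ we have $\nabla_{T'}(T\boxtimes Y)\cong E\otimes Y$ in $K(\cC)$. In particular, $\nabla_{T'}(T\boxtimes Y)\in\tri(Y)$.
\end{lemma}

\begin{proof}
$E$ is a bounded complex of free $k$-modules of finite rank, so the second statement follows from the first. The complex $T'\otimes E$ is a complete resolution of $T'\boxtimes E$. Lift the counit $T'\boxtimes E\to L$ to a chain map $T'\otimes E\to T$. This induces a map $T'\boxtimes(E\otimes Y)\to T\boxtimes Y$, with adjoint
$$\phi_Y:E\otimes Y\to\nabla_{T'}(T\boxtimes Y).$$
The map $\phi_Y$ is natural in $Y$ and is preserved by every functor $\cC\to\cC'$.

If $Y$ is concentrated in degree zero, $\phi_Y$ is the identity. Both sides are exact in $Y$ and preserve contractible complexes, so $\phi_Y$ is a homotopy equivalence when $Y$ is concentrated in any one degree. The same then holds when $Y$ has zero differential, because $\phi_Y$ is a degreewise finite direct sum of such maps.

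For the general case it is enough to treat the Yoneda diagram of the shape $Q_2$, which is a complex over $\rproj{Q_2}$ having every complex as an image. The ideal generated by its differentials has square zero, and we have just seen that the cone of $\phi_Y$ is contractible modulo this ideal. Lift a contraction to a graded map $h$. Then $dh+hd$ is congruent to the identity, hence invertible. So the cone is contractible.
\end{proof}

\subsection{Generation by Complexes}

For the rest of this section $Q$ is two-ended, and $T$ and $T'$ range over the directed complete resolutions.

\begin{theorem}
\label{generation}
Every $X\in K_Q(\cC)$ is a direct summand of an object of $\tri(T\boxtimes\nabla_{T'}X\mid T,T')$. If the cut is one-way, $X$ itself lies in this subcategory.
\end{theorem}

By applying $\widehat X$, it suffices to prove this for $X=\bQ$. Put $\F=\rmod{Q}$ and $\cL=K_Q^{tac}(\F)$, so that $\bQ\in\cL$. Up to homotopy the $\nabla_{T'}\bQ$ are all objects of $K^{tac}(\F)$, so the subcategory in question is
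$$\K=\tri(T\boxtimes P\mid T\text{ directed},\ P\in K^{tac}(\F)).$$
It is contained in $\cL$ by Lemma \ref{composition}. In what follows, morphisms of diagrams are taken in $K_Q(\F)$.

For $X\in\cL$, the group $\Hom(T\boxtimes P,X)=\Hom_{K(\F)}(P,\nabla_TX)$ is a stable Hom group of $\F$. Together with Lemma \ref{detection}, this has two consequences.
\begin{itemize}
\item[(K1)] $\Hom(K,X)$ is a finitely generated $k$-module for $K\in\K$ and $X\in\cL$.
\item[(K2)] A morphism $f$ of $\cL$ is invertible if $\Hom(K,f)$ is so for all $K\in\K$.
\end{itemize}

\begin{lemma}
\label{approximation}
For every bounded diagram $V$ over $\F$ there is a map $C\to V$ with $C\in\K$ such that $\Hom(X,C)\to\Hom(X,V)$ is bijective for all $X\in\cL$.
\end{lemma}

\begin{proof}
Let $\cL^\perp$ consist of the $Y$ with $\Hom(\cL,Y)=0$. Passing to $K_Q(\F)/\cL^\perp$ does not change the morphisms out of objects of $\cL$. So the essential image of $\K$ in this quotient is a triangulated subcategory, and we must show that it contains $V$. By Lemma \ref{conflations}, objectwise admissible sequences give triangles in the quotient. As $V$ is a bimodule with a finite filtration by stalks, we may assume $V=S_p\otimes S'_q$.

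Let $T$ resolve $S_p$ and let $P$ resolve $S'_q$. The cone $N$ of $P\to S'_q$ lies in $\N$. By Lemmas \ref{adjoints} and \ref{classical}, for $X\in\cL$ we have
$$\Hom(X,T\boxtimes N)=\Hom_{K(\F)}(\Sigma^{-1}\nabla_{T^\nu}X,N)=0.$$
Hence $T\boxtimes P\to T\boxtimes S'_q=V$ is invertible in the quotient.
\end{proof}

In place of a truncation of $\bQ$, we use a Mayer--Vietoris sequence for the cut.

\begin{lemma}
\label{Mayer-Vietoris}
There is a morphism $u:\bQ\to C$ with $C\in\K$ such that $\Hom(K,u)$ is injective for all $K\in\K$. If the cut is one-way, $u$ is an isomorphism.
\end{lemma}

\begin{proof}
For a finite set of objects $W$, let $I^\pm_W\subseteq\bQ$ be the subdiagram spanned by the morphisms factoring through an object of $Q^\pm\cup W$. It agrees with $\bQ$ on $Q^\pm\cup W$, and it vanishes at all but finitely many objects of $Q^\mp$. Write $I^\pm=I^\pm_\emptyset$. The sum map $I^+\oplus I^-\to\bQ$ is objectwise a split epimorphism, and its kernel $U\cong I^+\cap I^-$ is bounded. We obtain a triangle
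$$U\to I^+\oplus I^-\to\bQ\to\Sigma U.$$
Apply Lemma \ref{approximation} to $\Sigma U$, and lift the last map to $u:\bQ\to C$. We must show that $\Hom(K,I^\pm)\to\Hom(K,\bQ)$ is zero for $K\in\K$. This map factors through the cohomological functor
$$h^\pm(K)=\varinjlim_W\Hom(K,I^\pm_W),$$
so it suffices to prove that $h^\pm(T\boxtimes P)=\varinjlim_W\Hom_{K(\F)}(P,\nabla_TI_W^\pm)$ vanishes.

Put $P'=\nabla_T\bQ$. Since $T$ is directed, each subcomplex $\nabla_TI^+_W\subseteq P'$ is bounded below. Moreover, for given $m$ and large $W$, it agrees with $P'$ in degrees $\ge m$. The families $(\nabla_TI_W^+)_W$ and $(\tau_{\ge m}P')_m$ of subcomplexes are therefore cofinal in each other. In the same way $\nabla_TI^-_W$ is bounded above and, for large $W$, agrees with $P'$ in degrees $\le m$. So $(\nabla_TI^-_W)_W$ and $(\sigma_{\le m}P')_m$ are cofinal in each other. Both $\tau_{\ge m}P'$ and $\sigma_{\le m}P'$ lie in $\N$, and the colimits vanish by Lemma \ref{classical}.

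Suppose that the cut is one-way. Then $I^+(q)$ is $\bQ(q)$ for $q\in Q^+$ and zero otherwise, so $\nabla_TI^+$ has projective terms. Also $I^-(q)(p)$ is $Q(p,q)$ for $p\in Q^-$ and zero otherwise. So the value of $\nabla_TI^-$ at $p$ is $P'(p)$ or zero, and $\nabla_TI^-$ is acyclic. Hence $\nabla_TI^\pm\in\N$ and $\Hom(\K,I^\pm)=0$. By (K2), $u$ is invertible.
\end{proof}

It remains to split $u$. The argument imitates the proof that finitely presented flat modules are projective.

\begin{proof}[Proof of Theorem \ref{generation}]
Complete $u$ to a triangle $\bQ\xrightarrow{u}C\xrightarrow{v}C'\to\Sigma\bQ$. By Lemma \ref{Mayer-Vietoris}, $\Hom(K,v)$ is surjective for all $K\in\K$.

We claim that for each $g:K\to\bQ$ with $K\in\K$ there is $s:C\to\bQ$ with $sug=g$. Let $w:C\to C''$ be a cone of $ug$, so that $C''\in\K$. Since $vug=0$, we can write $v=v'w$, and by surjectivity $v'=vw'$ for some $w':C''\to C$. Then $v(1-w'w)=0$, so $1-w'w=us$ for some $s$. It follows that $usug=ug$, and injectivity of $\Hom(K,u)$ gives the claim.

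By (K1), choose $g:C^r\to\bQ$ whose components generate $\Hom(C,\bQ)$, and choose $s$ with $sug=g$. By the claim, any $g':K\to\bQ$ with $K\in\K$ factors through $C$, hence through $g$. Therefore $sug'=g'$. By (K2), $su$ is invertible, and $\bQ$ is a summand of $C$. The one-way case is contained in Lemma \ref{Mayer-Vietoris}.
\end{proof}

\section{The $Q$-Singularity Category}
\label{singularity}

We now transport Lemma \ref{classical} from complexes to diagrams. Liang \cite{Liang} descends the same adjunctions to Verdier quotients in order to compare the vanishing of defect categories. Theorem \ref{generation} allows us to compare morphisms as well.

Let $Q$ be two-ended. Say that triangulated subcategories $\X\subseteq K(\E)$ and $\X'\subseteq K_Q(\E)$ are \textbf{matched} if $T\boxtimes\X\subseteq\X'$ and $\nabla_T\X'\subseteq\X$ for all directed $T$. In this case, Theorem \ref{generation} shows that every object of $\X'$ is a summand of an object of $\tri(T\boxtimes\X\mid T)$.

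\begin{lemma}
\label{transfer}
Let $\N_i\subseteq\X_i$, for $i=1,2$, be triangulated subcategories of $K(\E)$ with $\N_1\subseteq\N_2$ and $\X_1\subseteq\X_2$. Suppose that they are matched with subcategories $\N'_i$ and $\X'_i$ satisfying the same inclusions. If $\X_1/\N_1\to\X_2/\N_2$ is fully faithful, then so is $\X'_1/\N'_1\to\X'_2/\N'_2$.
\end{lemma}

\begin{proof}
For $Y\in\X_1$ and $X\in\X_1'$, the descended adjunctions give
$$\Hom_{\X'_i/\N'_i}(T\boxtimes Y,X)\cong\Hom_{\X_i/\N_i}(Y,\nabla_TX).$$
These isomorphisms are compatible for $i=1,2$, being defined by the same unit. So our functor is bijective on morphisms out of each $T\boxtimes Y$. The objects of $\X_1'$ with this property form a thick subcategory, which must be all of $\X'_1$.
\end{proof}

\begin{lemma}
\label{swindle}
If $\E$ has exact countable coproducts, then $K^{tac}_Q(\E)$ and $D^s_Q(\E)$ are idempotent complete for every shape $Q$.
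\end{lemma}

\begin{proof}
This is the Eilenberg swindle. The objectwise sum of countably many copies defines an endofunctor $\Phi$ of either category with $\Phi\cong id\oplus\Phi$. It extends to the idempotent completion. If $X$ is there a summand of an object $Z$ of the original category, then $\Phi Z\cong X\oplus\Phi Z$. So $X$ is the cone of an endomorphism of $\Phi Z$.
\end{proof}

\begin{theorem}
\label{acyclic-singularity}
Let $Q$ be two-ended and let $\E$ be Gorenstein. Then $K^{tac}_Q(\E)$ and $D^s_Q(\E)$ are equivalent up to direct summands. If the cut is one-way, or if $\E$ has exact countable coproducts, there are triangle equivalences
$$K^{tac}_Q(\E)\simeq\stab_Q(\E)\simeq D^s_Q(\E).$$
\end{theorem}

\begin{proof}
Let $\N_Q$ consist of the diagrams $X$ with $\nabla_TX\in\N$ for all directed $T$. The functors $\nabla_T$ and $T\boxtimes-$ preserve boundedness and projectivity of the entries. They also preserve acyclicity and total acyclicity, by definition and by Lemma \ref{composition}. Using that lemma once more for $\N$, we find that
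$$0,\quad K^{tac}(\E),\quad\N^b,\quad K^b(\E),\quad\N,\quad K(\E)$$
are matched, respectively, with
$$0,\quad K_Q^{tac}(\E),\quad\N_Q^b,\quad K_Q^b(\E),\quad\N_Q,\quad K_Q(\E).$$
In particular $\N^b_Q\subseteq\N_Q$. By Lemmas \ref{classical} and \ref{transfer}, the functors
$$K^{tac}_Q(\E)\longrightarrow K_Q(\E)/\N_Q\longleftarrow D^s_Q(\E)$$
are fully faithful.

By part 3) of Lemma \ref{classical}, the objects $T\boxtimes Y$ with $Y$ totally acyclic and those with $Y$ bounded generate the same triangulated subcategory $\mathcal J$ of $K_Q(\E)/\N_Q$. Both essential images contain $\mathcal J$, and by Theorem \ref{generation} both consist of summands of objects of $\mathcal J$. So they have the same idempotent completion. If the cut is one-way, both equal $\mathcal J$. Lemma \ref{swindle} and Theorem \ref{acyclic-stable} give the remaining statements.
\end{proof}

Every additive category is $\Z$-linear. Taking $k=\Z$ and $Q=Q_N$, and using Corollary \ref{N-stable}, we recover the equivalences of \cite{BM,FS}.

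\section{Necessity of Two Ends}
\label{necessity}

In this section $k$ is a field. We fix a finite-dimensional self-injective algebra $A$ which is not semisimple, for instance $k[x]/(x^2)$. Let $\A=\rMod{A}$ be the Frobenius abelian category of all $A$-modules, and let $M=A/\rad A$.

\begin{theorem}
\label{main}
The following are equivalent for a shape $Q$.\\
1) $Q$ is two-ended.\\
2) $K^{tac}_Q(\E)$ and $D^s_Q(\E)$ are equivalent up to direct summands for every Gorenstein exact category $\E$.\\
3) $K^{tac}_Q(\A)$ and $D^s_Q(\A)$ are equivalent as $k$-linear categories.\\
4) $\stab(Q)$ is Ext-finite and has a strong generator.
\end{theorem}

Theorem \ref{acyclic-singularity} shows that 1) implies 2), and Lemma \ref{swindle} shows that 2) implies 3). The other two implications are Propositions \ref{Ext-finite}, \ref{strong} and \ref{cut} below.

We write $\B=D^s_Q(\A)$. Objectwise sums and products of diagrams, denoted $\bigoplus$ and $\prod$, are coproducts and products in $K_Q(\A)$. They commute with $\nabla_T$ and preserve projectivity of the entries. Hence $K^{tac}_Q(\A)$ has all coproducts and products, and under condition 3) so does $\B$.

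\subsection{Ext-Finiteness}

An abstract equivalence does not tell us how coproducts in $\B$ are computed. We identify them by a counting argument.

\begin{lemma}
\label{coproducts}
Suppose that $\B$ has all coproducts and products, and let $(Z_i)$ be a family of diagrams supported in a common finite set. Then $\bigoplus Z_i$ is their coproduct in $\B$, and $\prod Z_i$ is their product.
\end{lemma}

\begin{proof}
For a finite set $W$ and $m\ge1$, let $\N(W,m)$ be the class of iterated extensions in $K_Q(\A)$ of $m$ objects of the form $N'\oplus N''$, where $N'$ is acyclic, $N''$ has projective entries, and both are supported in $W$. These classes are closed under $\bigoplus$ and $\prod$, and their union is $\N_Q^b$. We treat coproducts; the proof for products is dual.

The family $(Z_i)$, padded with zeros if we wish, is a retract of the constant family with value $Z=\bigoplus Z_i$. So it suffices to show that the objectwise sum $Z^{(I)}$ is a coproduct when $|I|$ is an uncountable regular cardinal larger than the number of objects of $Q$. Let $e_i:Z\to Z^{(I)}$ be the inclusions. Let $(\iota_i:Z\to Y)_{i\in I}$ be a coproduct in $\B$, and define $s:Y\to Z^{(I)}$ by $s\iota_i=e_i$. Replacing $Y$ by an isomorphic object, we may assume that $s$ is a morphism of diagrams. Write $\iota_i=g_it_i^{-1}$, where $t_i:Y_i\to Z$ has cone in $\N_Q^b$. After refining $t_i$, we may assume that $sg_i=e_it_i$ in $K_Q(\A)$.

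There are fewer than $|I|$ pairs $(W,m)$. By regularity, there are a pair $(W,m)$ and a subset $J\subseteq I$ with $|J|=|I|$ such that, for all $j\in J$, the diagram $Y_j$ is supported in $W$ and $t_j$ has cone in $\N(W,m)$. Then $t=\bigoplus_Jt_j$ is a morphism of bounded diagrams which is invertible in $\B$. Put
$$\rho=(g_j)_{j\in J}\circ t^{-1}:Z^{(J)}\to Y.$$
We have $\rho e_j=\iota_j$ for $j\in J$. We also have $\pi s\rho=id$, where $\pi:Z^{(I)}\to Z^{(J)}$ is the projection.

Given morphisms $f_j:Z\to X$ in $\B$ for $j\in J$, choose $f:Y\to X$ with $f\iota_j=f_j$. Then $f\rho e_j=f_j$. If $h:Z^{(J)}\to X$ satisfies $he_j=0$ for all $j\in J$, then $h\pi s\iota_i=0$ for all $i\in I$, and so $h=h\pi s\rho=0$. Thus $Z^{(J)}$ is a coproduct. Since $|J|=|I|$, so is $Z^{(I)}$.
\end{proof}

Recall that an object $C$ is \textbf{compact} if $\Hom(C,-)$ preserves coproducts.

\begin{lemma}
\label{compact}
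If $\B$ has all coproducts and products and $C\in\B$ is compact, then $\End_\B(C)$ is finite-dimensional.
\end{lemma}

\begin{proof}
Put $F^n=\Hom_\B(C,\Sigma^n-)$. Let $Z$ be a diagram of finite total dimension. Then $k^{\mathbb N}\otimes Z\cong Z^{\mathbb N}$ is both a sum and a product of copies of $Z$. By Lemma \ref{coproducts} and compactness, the natural map $k^{\mathbb N}\otimes F^0(Z)\to F^0(Z)^{\mathbb N}$ is bijective. Every sequence in its image spans a finite-dimensional space, so $F^0(Z)$ is finite-dimensional.

We claim that for every bounded diagram $X$ and every $n$, the map $\varinjlim F^n(Z)\to F^n(X)$ is bijective, where $Z$ runs over the finite-dimensional subdiagrams of $X$. If $X$ is semisimple, this follows from Lemma \ref{coproducts}. In general $X$ is a module over a finite-dimensional algebra, so it has a finite filtration with semisimple layers. For $X'\subseteq X$, the diagrams $Z\cap X'$ and $Z/(Z\cap X')$ are cofinal among the finite-dimensional subdiagrams of $X'$ and $X/X'$. The claim follows by induction, using Lemma \ref{conflations} and the Five Lemma.

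Taking $X=C$, we see that $id_C$ factors through some finite-dimensional $Z$. Hence $\End_\B(C)$ is a quotient of $F^0(Z)$.
\end{proof}

\begin{proposition}
\label{Ext-finite}
Condition 3) implies that $\stab(Q)$ is Ext-finite.
\end{proposition}

\begin{proof}
Let $T$ be a complete resolution of a module $L$. Let $P$ be an acyclic complex of finitely generated projective $A$-modules with $Z^0P=M$. Form $C=T\boxtimes P$ as in the remark after Lemma \ref{adjoints}. Its entries are projective. Since $P$ is contractible over $k$, so is every $\nabla_{T'}C$. Hence $C\in K_Q^{tac}(\A)$.

For $X\in K^{tac}_Q(\A)$ the complex $\nabla_TX$ is totally acyclic, so restriction along $M\to P$ gives the middle isomorphism in
\begin{align*}
\Hom_{K_Q(\A)}(C,X)&\cong\Hom_{K(\A)}(P,\nabla_TX)\\
&\cong\Hom_{K(\A)}(M,\nabla_TX)\cong\Hom_{K_Q(\A)}(L\otimes M,X).
\end{align*}
The third expression commutes with sums, so $C$ is compact. By condition 3) and Lemma \ref{compact}, $\End(C)$ is finite-dimensional.

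Now $C=Z^1(T\otimes P)$, and $T\otimes P$ is an acyclic complex of projective-injectives in $C_Q(\A)$. Therefore
\begin{align*}
\End(C)&\cong H^1\Hom(L\otimes M,T\otimes P)\\
&\cong H^1\big(\Hom_Q(L,T)\otimes\Hom_A(M,P)\big)\\
&\cong\bigoplus_n\sHom(L,\Sigma^nL)\otimes\sHom_A(M,\Sigma^{-n}M).
\end{align*}
Here $\sHom_A(M,\Sigma^{-n}M)=\Ext^1_A(A/\rad A,\Sigma^{-n-1}M)$ is nonzero for all $n$, because $\Sigma^{-n-1}M$ is not injective. So $\bigoplus_n\sHom(L,\Sigma^nL)$ is finite-dimensional. Applying this to direct sums of two modules proves the result.
\end{proof}

\subsection{Strong Generation}

Suppose from now on that $\stab(Q)$ is Ext-finite. Let $L$ be a module without projective summands. In its minimal complete resolution $T$,
\begin{equation}
\label{multiplicity}
\text{$Q(q,-)$ occurs in $T^{-n}$ with multiplicity $\dim\sHom(\Sigma^{-n}L,S_q)$.}
\end{equation}
Hence every module has a locally bounded complete resolution. For such $T$, the functors $T\boxtimes-$ and $\nabla_T$ carry $\N^b$ and $\N^b_Q$ into each other, by Lemma \ref{composition}. They therefore induce an adjunction between $D^s(\A)$ and $\B$.

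We recall the usual ghost argument; see \cite{Rou}. Fix a module $G$. A morphism $f$ in $\stab(Q)$ is a \textbf{ghost} if $\sHom(\Sigma^{-j}G,f)=0$ for all $j$. In any triangulated category, if $Y$ is an iterated extension of $Y_1,\dots,Y_n$ and $\Hom(Y_i,f_l)=0$ for all $i$ and $l$, then $\Hom(Y,f_n\cdots f_1)=0$. So if $G$ is a strong generator, there is an $n$ such that all compositions of $n$ ghosts vanish.

Conversely, starting from $X_0=X$, Ext-finiteness allows us to form triangles
\begin{equation}
\label{tower}
\begin{gathered}
G_m\to X_m\to X_{m+1}\to\Sigma G_m,\\
G_m=\bigoplus_j\sHom(\Sigma^{-j}G,X_m)\otimes\Sigma^{-j}G,
\end{gathered}
\end{equation}
in which the first map is evaluation and the second is a ghost. If $X_0\to X_n$ vanishes, then $X$ is a summand of an iterated extension of $G_0,\dots,G_{n-1}$.

\begin{proposition}
\label{strong}
If $\stab(Q)$ is Ext-finite and $\B$ has all coproducts, then $\stab(Q)$ has a strong generator.
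\end{proposition}

\begin{proof}
Let $Y$ be the coproduct in $\B$ of the objects $L\otimes M$, where $L$ runs over the isomorphism classes of modules. Like every object of $\B$, it is a diagram with finite support $W$. Choose $n$ with $\fr^nY=0$. Put $G=\bigoplus_{q\in W}S_q$, and let $T$ be a locally bounded complete resolution of $G$. Each layer $\fr^iY/\fr^{i+1}Y$ is a summand of $G\otimes M'=T\boxtimes M'$ for some $M'\in\A$.

If $f$ is a ghost, then $\nabla_Tf$ is a map of complexes of vector spaces which vanishes on cohomology. It is thus null-homotopic, and so is $\nabla_T(f\otimes M)$. By adjunction, $\Hom_\B(T\boxtimes M',f\otimes M)=0$.

Now let $f:L\to L'$ be a composition of $n$ ghosts. It follows that $\Hom_\B(Y,f\otimes M)=0$. As $L\otimes M$ is a summand of $Y$, we get $f\otimes M=0$ in $\B$. Let $T'$ be a locally bounded complete resolution of $L$. Then $(\nabla_{T'}f)\otimes M=0$ in $D^s(\A)$. If $f$ were nonzero, $H^0\nabla_{T'}f=\sHom(L,f)$ would be nonzero, and $id_k$ would factor through $\nabla_{T'}f$. This would give $M=0$ in $D^s(\A)$, which is false because $M$ is not projective. So $f=0$, and $G$ is a strong generator by (\ref{tower}).
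\end{proof}

\subsection{Constructing the Cut}

\begin{proposition}
\label{cut}
If $\stab(Q)$ is Ext-finite and has a strong generator $G$, then $Q$ is two-ended.
\end{proposition}

\begin{proof}
For a module $X$, consider the finite set
$$I(X)=\{j\in\Z\mid\sHom(\Sigma^{-j}G,X)\ne0\}.$$
Note that $I(\Sigma^{-j}X)=I(X)+j$. Choose $c\ge0$ with $I(G)\subseteq[-c,c]$, choose $n$ such that compositions of $n$ ghosts vanish, and put $d=n(c+1)$. In (\ref{tower}) the map $X_m\to X_{m+1}$ is a ghost, so
$$I(X_{m+1})\subseteq I(\Sigma G_m)\subseteq I(X_m)+[-c-1,c-1].$$
Hence $X$ is a summand of an iterated extension of objects $\Sigma^{-j}G$, with each $j$ at distance at most $d$ from $I(X)$. We draw two conclusions.
\begin{itemize}
\item[(i)] If $\sHom(X,X')\ne0$, then $I(X')$ meets $I(X)+[-d,d]$.
\item[(ii)] If $X$ is indecomposable and $I(X)$ misses $[-d-c,d+c]$, then all elements of $I(X)$ have the same sign.
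\end{itemize}
The first is immediate. In the second, all the $j$ which occur satisfy $|j|>c$. If $j$ and $j'$ have opposite signs, then $|j-j'+1|>c$, and so $\sHom(\Sigma^{-j}G,\Sigma\Sigma^{-j'}G)=0$. By induction, the iterated extension splits as $X^+\oplus X^-$, with $X^+$ built from the positive $j$ and $X^-$ from the negative ones. We have $I(X^+)\subseteq\Z_{>0}$ and $I(X^-)\subseteq\Z_{<0}$. By the Krull--Schmidt Theorem $X$ is a summand of one of them, which proves (ii).

Define $Q^+=\{q\mid I(S_q)\subseteq\Z_{>0}\}$, and let $Q^-$ be its complement. A given $j$ lies in $I(S_q)$ for only finitely many $q$, since $\Sigma^{-j}G$ has finite support. Combining this with (ii), we obtain:
\begin{itemize}
\item[(iii)] For each $m$, we have $I(S_q)\subseteq\Z_{>m}$ for all but finitely many $q\in Q^+$, and $I(S_q)\subseteq\Z_{<-m}$ for all but finitely many $q\in Q^-$.
\end{itemize}

We check that the partition is a cut. If the Gabriel quiver of $Q$ has an arrow $p'\to q'$, then $\sHom(\Sigma^{-1}S_{p'},S_{q'})\ne0$. The quiver is locally finite, so by (i) and (iii) only finitely many arrows join the two sides. Suppose that $Q(p,q)\ne0$ with $p$ and $q$ on different sides. Then some nonzero path from $p$ to $q$ contains one of these arrows $p'\to q'$. Thus $Q(p,p')\ne0$ and $Q(q',q)\ne0$, and (Q1) leaves finitely many possibilities for $(p,q)$.

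Finally, let $T$ be the minimal complete resolution of a non-projective stalk $L$; a projective one has a bounded complete resolution. By (\ref{multiplicity}) and (i), if $Q(q,-)$ occurs in $T^{-m}$, then $I(S_q)$ meets $I(L)+m+[-d,d]$. Let $W$ be finite. For $|m|\gg0$ this excludes all $q\in W$. By (iii) it also forces $q\in Q^+$ for $m\gg0$ and $q\in Q^-$ for $m\ll0$. Since we have a cut, $Q(q,-)$ is supported in $Q^\pm\setminus W$ for all but finitely many $q\in Q^\pm$. Hence $T$ is directed.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
If $Q$ is two-ended and $\stab(Q)\ne0$, then both halves are infinite. So Buchweitz's theorem fails for periodic $N$-complexes, whose shape is finite. It also fails for double complexes, since the grid $\Z^2$ has no cut into two infinite halves. In both cases the categories in 3) are not even abstractly equivalent.
\end{remark}

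\subsection{An Example}
\label{example}

Familiar two-ended shapes, such as $Q_N$ and the repetitive categories of algebras of finite global dimension, have one-way cuts, and their stable categories have tilting objects \cite{Happel,Yam}. We conclude with a two-ended shape which has neither.

Let $\Lambda$ be given by the quiver with vertices $1$ and $2$, a loop $x$ at $1$, and arrows $a:1\to2$ and $b:2\to1$. We compose paths from left to right, and impose the relations
$$x^2=0,\qquad ba=0,\qquad xab=abx.$$
The indecomposable projectives have bases
$$P_1:\ e_1,\ x,\ a,\ xa,\ ab,\ xab;\qquad\qquad P_2:\ e_2,\ b,\ bx,\ bxa.$$
Grade $\Lambda$ by $\deg x=3$, $\deg a=0$ and $\deg b=-1$. The sum of the coefficients of $xab$ and $bxa$ is a nondegenerate symmetric trace, supported in degree $2$.

Let $Q$ have objects $(i,n)\in\{1,2\}\times\Z$, the morphisms $(i,n)\to(j,m)$ being the elements of $e_i\Lambda e_j$ of degree $m-n$. This is a shape with $\nu(i,n)=(i,n+2)$, and its modules are the finite-dimensional graded right $\Lambda$-modules. The objects with $n\ge0$ form the positive half of a cut. The cycles $x$ and $ab$ have degrees $3$ and $-1$, so any two objects are joined by oriented paths in both directions. Hence no nontrivial cut is one-way.

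We show that $Q$ is two-ended. Let $\langle m\rangle$ raise degrees by $m$, and let $\Omega=\Sigma^{-1}$ denote the minimal syzygy. Say that a module $L$ has property $(*)$ if there is a constant $c$ such that, for all $n\ge0$, the module $\Omega^nL$ lives in degrees $\ge n/3-c$ and $\Omega^{-n}L$ lives in degrees $\le c-n/3$. It is enough to prove $(*)$ for the simple modules $S_1$ and $S_2$ in degree zero. From the bases we read off
$$\Omega S_2=b\Lambda,\qquad\Omega^2S_2\cong a\Lambda\langle-1\rangle,\qquad\Omega^3S_2\cong S_2\langle1\rangle.$$
Thus $S_2$ and $a\Lambda$ have property $(*)$. So does $V=a\Lambda+xa\Lambda$, since $V/a\Lambda\cong S_2\langle3\rangle$. The exact sequence $0\to V\to\Omega S_1\to S_1\langle3\rangle\to0$ gives triangles
\begin{gather*}
\Omega^nV\to\Omega^{n+1}S_1\to\Omega^nS_1\langle3\rangle\to{},\\
\Omega^{-n}S_1\langle-3\rangle\to\Omega^{-n-1}S_1\to\Omega^{-n-2}V\langle-3\rangle\to{}.
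\end{gather*}
In each, the middle term is a summand of a module extension of the outer terms. Property $(*)$ for $S_1$ follows by induction on $n$. Hence Theorem \ref{acyclic-singularity} applies to $Q$.

On the other hand, $\stab(Q)$ has no tilting object. By the Auslander--Reiten formula, its Serre functor is $\mathsf S=\Omega\langle-2\rangle$. The non-projective module $U=P_1/x\Lambda$ satisfies $\Omega U=x\Lambda\cong U\langle3\rangle$. Therefore $\mathsf SU\cong U\langle1\rangle$, and
$$\mathsf S^3U\cong\Sigma^{-1}U.$$
A tilting object would identify $\stab(Q)$ with the perfect complexes over a finite-dimensional algebra $\Gamma$ \cite[Section 3]{Keller}, and $\mathsf S$ would act on objects as $-\otimes^{\mathbf L}_\Gamma D\Gamma$. This functor never raises the top cohomological degree of a complex, whereas $\Sigma^{-1}$ raises it by one. This is a contradiction.

\end{document}
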